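\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{The smallest dilatations in Thurston's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every genus, we compute the smallest dilatation that Thurston's construction produces on a closed orientable surface. These minima converge to the square root of the golden ratio, or to the plastic number if the symmetries of the curve system are not used.
\end{abstract}
\maketitle

\section{Introduction}

A mapping class of a closed oriented surface $\Sigma_g$ of genus $g\ge1$ is \emph{pseudo-Anosov} if some representative preserves two transverse measured foliations and multiplies their measures by $\lambda>1$ and $\lambda^{-1}$. One calls $\lambda$ its \emph{dilatation}. Thurston constructed such classes from a pair of multicurves $\alpha,\beta$ that fills the surface~\cite{Th}. The two multitwists $T_\alpha$ and $T_\beta$ act affinely on one flat structure, and so do the symmetries of the pair. We write $G_0(\alpha,\beta)$ for the group generated by the two multitwists, and $G(\alpha,\beta)$ for the group obtained by adding the symmetries.

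Leininger proved that no dilatation in a group $G_0(\alpha,\beta)$ is smaller than Lehmer's number $1.17628\ldots$, and that this value occurs only in genus five~\cite{Le}. Contractor and Reed considered the minimum on a given surface when $\alpha$ and $\beta$ are single curves~\cite{CR}. For Penner's construction, the minimum in each genus was found by Liechti~\cite{Li}; see~\cite{LS} for nonorientable surfaces. We solve the problem for Thurston's construction with arbitrary multicurves. Let $\mu_g$ and $\lambda_g$ be the smallest dilatations in the groups $G_0(\alpha,\beta)$ and $G(\alpha,\beta)$, respectively, as $(\alpha,\beta)$ ranges over all filling pairs on $\Sigma_g$.

\begin{thm}\label{thm:twists}
We have $\mu_1=(3+\sqrt5)/2$. For $g\ge2$, the number $\mu_g$ is the largest real root of
\[
\begin{array}{ll}
t^4-t^3-t^2-t+1 & \text{if } g=2,\\
t^6-t^5-t^3-t+1 & \text{if } g=3,\\
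t^8-t^5-t^4-t^3+1 & \text{if } g=4,\\
t^{2g+1}-t^{2g-1}-t^{2g-2}+t^3+t^2-1 & \text{if } g\ge5.
\end{array}
\]
For $g\ge5$, it is realised by $T_\alpha T_\beta$ for a pair with intersection graph $E_{2g}$.
\end{thm}

\begin{thm}\label{thm:main}
For $g\le8$, we have $\lambda_g=\mu_g$. For $g\ge9$, the number $\lambda_g$ is strictly smaller than $\mu_g$ and is the largest real root of
\[
t^{2g-3}-t^{2g-5}-t^{2g-7}-t^4-t^2+1.
\]
It is realised by a multitwist composed with a symmetry that exchanges the two multicurves.
\end{thm}

Throughout, $\varphi=(1+\sqrt5)/2$ is the golden ratio and $\vartheta=1.3247\ldots$ is the plastic number, the real root of $t^3-t-1$.

\begin{remark}
For $g\ge5$, the sequence $\mu_g$ increases to $\vartheta$. The sequence $\lambda_g$ turns around in genus eight and then decreases to $\sqrt\varphi=1.2720\ldots$. Table~\ref{tab} lists the first values. Comparing with the results of Lanneau and Thiffeault~\cite{LT}, we see that Thurston's construction attains the smallest dilatation with orientable foliations in genus two, four and five, but not in genus three.
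\end{remark}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$g$ & 2&3&4&5&6&7&8&9&10\\ \hline
$\mu_g$ &1.722&1.506&1.281&1.176&1.261&1.293&1.308&1.316&1.320\\ \hline
$\lambda_g$ &1.722&1.506&1.281&1.176&1.261&1.293&1.308&1.304&1.293\\ \hline
\end{tabular}
\smallskip
\caption{}\label{tab}
\end{table}

The proof also extends Leininger's bound to the groups $G(\alpha,\beta)$ and describes the bottom of the whole spectrum.

\begin{cor}\label{cor}
Consider the set of dilatations of all pseudo-Anosov elements of all groups $G(\alpha,\beta)$ on closed surfaces. Its smallest accumulation point is $\sqrt\varphi$. It has exactly three elements below $\sqrt\varphi$, namely Lehmer's number, $1.230\ldots$ and $1.261\ldots$.
\end{cor}

\subsection{Thurston's construction}\label{sec:construction}
By a \emph{multicurve} $\alpha$ we mean a finite union of disjoint essential simple closed curves, and $T_\alpha$ is the product of the positive Dehn twists along them. Components may be parallel, so higher powers of twists are included. Two multicurves in minimal position form a \emph{filling pair} if all components of $\Sigma_g\setminus(\alpha\cup\beta)$ are discs. The \emph{intersection graph} $\Gamma$ has a vertex for each component of $\alpha$ or $\beta$ and an edge for each intersection point. It is connected and bipartite. We denote the spectral radius of its adjacency matrix by $\rho$.

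A \emph{symmetry} of the pair is an orientation-preserving homeomorphism that preserves $\alpha\cup\beta$. Since $\Gamma$ is connected, it either preserves both multicurves or interchanges them. In the second case we call it an \emph{exchange}.

Let $x$ be a positive eigenvector of $\Gamma$. Replace each intersection point of components $a\subset\alpha$ and $b\subset\beta$ by a Euclidean rectangle of height $x(a)$ and width $x(b)$. This defines a flat structure on $\Sigma_g$. Put
\[
P=\begin{pmatrix}1&\rho\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The multitwists $T_\alpha$ and $T_\beta$ have affine representatives with derivatives $P$ and $JPJ^{-1}$ in $\mathrm{PSL}_2(\mathbf R)$. An affine map is pseudo-Anosov exactly when its derivative is hyperbolic, and its dilatation is then the spectral radius of the derivative. For these facts, see~\cite{Th} and~\cite[Section~5]{Le}.

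The vector $x$ is unique up to scale, hence invariant under all automorphisms of $\Gamma$. Every symmetry is therefore isotopic to an isometry of the flat structure. Its derivative is $J$ if it is an exchange, and trivial otherwise.

\subsection{Outline}
Section~\ref{sec:trees} reduces the problem to spectral radii of graphs and computes the minimising examples. Section~\ref{sec:bounds} gives lower bounds for graphs with cycles and for trees that admit an exchange. The latter bound is topological: an exchange preserves the orientation of the surface, which forces more symmetry than the graph alone would suggest. Section~\ref{sec:genus} relates these bounds to the genus and proves the theorems. Section~\ref{sec:punctures} concerns punctures and Veech groups.

We discard graphs by monotonicity of the spectral radius and read off the genus from those that remain, as Liechti does in~\cite{Li}. Some of our estimates are familiar from the study of graphs with $\rho\le\sqrt{2+\sqrt5}$ by Hoffman~\cite{Ho} and by Brouwer and Neumaier~\cite{BN}, and from McMullen's work on Coxeter groups~\cite{Mc}. We prove the versions that we need.

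\section{Dilatations and trees}\label{sec:trees}

We use two facts from Perron--Frobenius theory. A positive eigenvector of a connected graph belongs to the eigenvalue $\rho$, and a proper subgraph has strictly smaller spectral radius. We also use Smith's theorem~\cite{Sm}. The connected graphs with $\rho=2$ are the affine Dynkin diagrams $\widetilde A_n,\widetilde D_n,\widetilde E_6,\widetilde E_7,\widetilde E_8$. Those with $\rho<2$ are the finite Dynkin diagrams $A_n,D_n,E_6,E_7,E_8$; if such a diagram has an edge, then $\rho=2\cos(\pi/h)$ for an integer $h\ge3$.

If $\rho>2$, we define $r=r(\Gamma)>1$ and $u>0$ by
\[
\rho=r+r^{-1}=2\cosh u .
\]
Part~(2) of the next proposition is due to Leininger~\cite{Le}. Part~(1) is a known property of Hecke groups, compare~\cite{SS}.

\begin{prop}\label{prop:reduction}
Let $(\alpha,\beta)$ be a filling pair.
\begin{enumerate}
\item If $\rho\le2$, every dilatation in $G(\alpha,\beta)$ is at least $1+\sqrt2$.
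\item If $\rho>2$, the smallest dilatation in $G_0(\alpha,\beta)$ is $r^2$. It is attained by $T_\alpha T_\beta$.
\item If $\rho>2$ and the pair has an exchange $\sigma$, the smallest dilatation in $G(\alpha,\beta)$ is $r$. It is attained by $\sigma T_\alpha$. If there is no exchange, the groups $G(\alpha,\beta)$ and $G_0(\alpha,\beta)$ have the same dilatations.
\end{enumerate}
\end{prop}

\begin{proof}
All derivatives lie in the group $\Lambda$ generated by $P$ and $J$. If $\rho=2$, traces are integers, so a hyperbolic element has spectral radius at least $\varphi^2>1+\sqrt2$.

If $\rho=2\cos(\pi/h)$, then $PJ$ has order $h$. A hyperbolic element of $\Lambda$ is therefore conjugate to a product of matrices
\[
(PJ)^jJ^{-1}=\begin{pmatrix}c_j&c_{j+1}\\c_{j-1}&c_j\end{pmatrix},
\qquad c_j=\frac{\sin(j\pi/h)}{\sin(\pi/h)},\quad 1\le j\le h-1.
\]
Their diagonal entries are at least $1$, and their other entries are $0$ or at least $1$. The same holds for any product $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of them. If $bc=0$, then $a=d=1$ and the product is not hyperbolic. Otherwise $ad=1+bc\ge2$, so $a+d\ge2\sqrt2$. This proves~(1).

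Now let $\rho>2$. A hyperbolic element of $\Lambda$ is conjugate to a product of $n\ge1$ matrices $P^aJ$ with $a\ne0$. If it lies in $\langle P,JPJ^{-1}\rangle$, we may take $n$ even. The matrix $P^aJ$ sends $(y,z)$ to $(a\rho y-z,y)$. If $|y|\ge r|z|$, then
\[
|a\rho y-z|\ge(\rho-r^{-1})|y|=r|y|.
\]
Each factor thus preserves the cone $|y|\ge r|z|$ and multiplies $|y|$ by at least $r$ on it. Hence the product has spectral radius at least $r^n$.

Up to sign, the derivatives of $\sigma T_\alpha$ and $T_\alpha T_\beta$ have traces $\rho$ and $\rho^2-2$, so these classes have dilatations $r$ and $r^2$. Without an exchange, all symmetries have trivial derivative.
\end{proof}

Every tree with at least one edge is the intersection graph of a filling pair. To see this, plumb annuli according to the tree and cap off the boundary with discs. Any two core curves meet at most once, so they are in minimal position.

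An \emph{arm of length $j$} at a vertex $v$ is a path with $j$ further vertices, attached to $v$ at one end. We need three families of trees.
\begin{itemize}
\item $S_{a,b,c}$ is a vertex with three arms of lengths $a\le b\le c$. We put $E_n=S_{1,2,n-4}$.
\item $Y_k$ is a path with $k\ge1$ vertices, with two arms of length one at its first vertex and arms of lengths one and two at its last vertex.
\item $H_m$ is a path with $m\ge1$ edges, with two arms of length two at each end.
\end{itemize}

Consider an eigenvector for the eigenvalue $r+r^{-1}$ that takes the value $1$ at $v$, and write $t=r^2$. On an arm of length $j$ at $v$, the eigenvalue equation forces the positive values $\sinh(iu)/\sinh((j+1)u)$ for $i=j,\dots,1$. The first of them equals $r\,b_j(t)$, where
\[
b_j(t)=\frac{t^j-1}{t^{j+1}-1}.
\]
We have $rb_j=1/(\rho-rb_{j-1})$ and $b_0=0$. By induction, $rb_j$ decreases as $r$ increases. For $d\ge1$, we also put
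\begin{equation}\label{eq:R}
R_d=\frac{\cosh((d/2-1)u)}{\cosh(du/2)}=\cosh u-\sinh u\,\tanh\frac{du}{2}.
\end{equation}
As a function of $d$, this is decreasing, convex and greater than $r^{-1}$. Moreover,
\begin{equation}\label{eq:rhoR}
\rho-R_d=\frac{r^{d+2}+1}{r(r^d+1)}.
\end{equation}

Finally, for $m\ge0$, let $s_m$ be the solution $s>\sqrt\varphi$ of
\begin{equation}\label{eq:s}
s^{m+2}(s^4-s^2-1)=s^4+s^2-1.
\end{equation}
The quotient $(s^4-s^2-1)/(s^4+s^2-1)$ vanishes at $\sqrt\varphi$ and increases from there on. So $s_m$ exists and is unique, and the sequence $s_m$ strictly decreases to $\sqrt\varphi$. Note that $s_0=\varphi$.

\begin{prop}\label{prop:trees}
The trees above have the following spectral radii.
\begin{enumerate}
\item For $n\ge10$, the number $e_n=r(E_n)^2$ is the only root greater than $1$ of $t^{n-2}(t^3-t-1)+t^3+t^2-1$. The sequence $e_n$ strictly increases to $\vartheta$.
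\item The number $r(S_{1,3,4})^2=1.2806\ldots$ is the only root greater than $1$ of $t^8-t^5-t^4-t^3+1$. For $S_{1,3,5}$, $S_{1,4,4}$ and $S_{2,2,3}$, we have $r^2>\vartheta$.
\item The number $y_k=r(Y_k)^2$ is the only solution $t>\vartheta$ of the equation $t^{k+1}(t^3-t-1)=t^3+t^2-1$. The sequence $y_k$ strictly decreases.
\item We have $r(H_m)=s_m$.
\end{enumerate}
\end{prop}

\begin{proof}
The trees in (1) and (2) properly contain affine diagrams, so $\rho>2$. After division by $r$, the eigenvalue equation at the centre of $S_{a,b,c}$ reads
\begin{equation}\label{eq:spider}
b_a(t)+b_b(t)+b_c(t)=1+t^{-1}.
\end{equation}
Since $rb_j$ decreases and $\rho$ increases with $r$, the left side of~\eqref{eq:spider} is the larger one for $1<t<r(S_{a,b,c})^2$ and the smaller one for $t>r(S_{a,b,c})^2$. Clearing denominators gives the polynomials in (1) and (2).

At $t=\vartheta$, we have $1+t^{-1}\approx1.7549$ and
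\[
(b_1,\dots,b_5)\approx(0.4302,\ 0.5698,\ 0.6370,\ 0.6753,\ 0.6992).
\]
The sums for $S_{1,3,5}$, $S_{1,4,4}$ and $S_{2,2,3}$ all exceed $1.76$, which proves~(2). The equation in (1) forces $e_n^3-e_n-1<0$, that is, $e_n<\vartheta$. The $e_n$ increase because $E_n\subset E_{n+1}$. As $e_n^{n-2}\to\infty$, the same equation gives $e_n\to\vartheta$.

For $Y_k$, put the values $\cosh u,\cosh 2u,\dots,\cosh ku$ on the path and extend them over the arms. The two leaves at the first vertex each get the value $1/2$. The eigenvalue equation then holds everywhere except possibly at the last vertex, where it reads $\rho-R_{2k}=r(b_1+b_2)$. By~\eqref{eq:rhoR}, this is equivalent to $t^{k+1}(t^3-t-1)=t^3+t^2-1$. The quotient $(t^3-t-1)/(t^3+t^2-1)$ vanishes at $\vartheta$ and increases from there on, so (3) follows.

For $H_m$, put the values $\cosh((j-m/2)u)$, $0\le j\le m$, on the path and extend them over the arms. The only remaining condition is $\rho-R_m=2rb_2$. By~\eqref{eq:rhoR}, this is~\eqref{eq:s} with $s=r$.
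\end{proof}

The equations for $y_1$ and $y_3$ are, up to a factor $t+1$, the first two polynomials in Theorem~\ref{thm:twists}. The equations for $y_3$ and $s_1$ coincide. Evaluating the polynomials, we record that
\begin{equation}\label{eq:numerics}
s_9<1.31<s_7<\sqrt2,\qquad e_{16}<1.31<e_{18},\qquad s_1=y_3<1.51.
\end{equation}

\begin{prop}\label{prop:exchange}
For every odd $m$, there is a filling pair with intersection graph $H_m$ that has an exchange.
\end{prop}

\begin{proof}
The annulus $\mathbf R/\mathbf Z\times[-1,1]$ has the involution $(y,z)\mapsto(-y,-z)$, with two fixed points on its core. Plumb $(m+1)/2$ such annuli in a row, along squares centred at fixed points. The involutions combine to an involution $\iota$. At each end of the row, one fixed point is unused.

Let $Q$ be a square centred at the unused fixed point of the last annulus. On the first annulus, choose two more squares that are interchanged by $\iota$. Plumb a chain of two annuli to each of them, and extend $\iota$ by interchanging the chains. Call the resulting surface $F$.

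Let $q$ be a quarter turn of $Q$, so that $q^2=\iota$ on $Q$. In $F\times\{0,1\}$, identify $(p,0)$ with $(q(p),1)$ for all $p\in Q$. The result is a plumbing according to $H_m$. Define
\[
\sigma(p,0)=(p,1),\qquad \sigma(p,1)=(\iota(p),0).
\]
This respects the identification because $q\iota q=q^4$ is the identity of $Q$. The map $\sigma$ preserves the orientation and the union of the core curves, and it interchanges the two curves crossing in $Q$. Extending it over the capping discs gives an exchange.
\end{proof}

\section{Two bounds for the spectral radius}\label{sec:bounds}

In this section, $\Gamma$ is an intersection graph with $\rho>2$, and $x$ is its positive eigenvector. A \emph{branch vertex} is a vertex of degree at least three. If $w$ is adjacent to $v$, then $x(w)\ge x(v)/\rho$. The following lemma controls $x$ along longer paths.

\begin{lem}\label{lem:path}
If $v_0,\dots,v_d$ is a path in $\Gamma$, or a cycle with $v_0=v_d$, then
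\[
x(v_1)+x(v_{d-1})\ge R_d\,\bigl(x(v_0)+x(v_d)\bigr).
\]
\end{lem}

\begin{proof}
Put $w_j=\cosh((j-d/2)u)$, so that $\rho w_j=w_{j-1}+w_{j+1}$. For $0<j<d$, we have $\rho x(v_j)-x(v_{j-1})-x(v_{j+1})\ge0$. Multiply by $w_j$ and sum over $j$. What remains is
\[
w_0\bigl(x(v_1)+x(v_{d-1})\bigr)-w_1\bigl(x(v_0)+x(v_d)\bigr)\ge0,
\]
and $w_1/w_0=R_d$.
\end{proof}

\begin{prop}\label{prop:cycles}
If $\Gamma$ has a multiple edge, then $r\ge s_0$. If $\Gamma$ has no multiple edge and contains a cycle $C$ of length $2\ell$, then $C$ has a branch vertex and $r\ge s_{2\ell-2}$. If, moreover, $C$ has at least two branch vertices, then $r\ge s_{\ell-2}$. In particular, $r^2>\varphi$ unless $\Gamma$ is a tree.
\end{prop}

\begin{proof}
A double edge alone has $\rho=2$. So if $\Gamma$ has a multiple edge, it contains a triple edge or a double edge with an adjacent edge. In both cases $\rho\ge\sqrt5$, that is, $r\ge\varphi$.

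Likewise, $\Gamma\ne C$, so $C$ has a branch vertex $v$. The eigenvalue equation at $v$ and Lemma~\ref{lem:path} give
\[
\rho-\rho^{-1}\ge2R_{2\ell}.
\]
Suppose that two branch vertices cut $C$ into arcs of lengths $d$ and $2\ell-d$. Adding the eigenvalue equations at these vertices and applying Lemma~\ref{lem:path} to both arcs, we get
\[
\rho-\rho^{-1}\ge R_d+R_{2\ell-d}\ge2R_\ell,
\]
where the second inequality is convexity.

By~\eqref{eq:R}, an inequality $\rho-\rho^{-1}\ge2R_d$ says that
\[
\frac{r^d-1}{r^d+1}\ge\frac{1}{r^2-r^{-2}},
\qquad\text{that is,}\qquad r^d(r^4-r^2-1)\ge r^4+r^2-1.
\]
By~\eqref{eq:s}, this means $r\ge s_{d-2}$.
\end{proof}

Let $K_m$ be the tree formed by a path with $m$ edges and three leaves at each end.

\begin{prop}\label{prop:symtrees}
Suppose that $\Gamma$ is a tree and that the filling pair has an exchange. Then $\Gamma$ contains $H_m$ or $K_m$ for some odd $m$. If it contains $K_m$, then $r>\sqrt2$, and $r>s_1$ if $m\le3$.
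\end{prop}

\begin{proof}
An exchange $\sigma$ fixes no vertex of $\Gamma$, so it inverts an edge. This edge is an intersection point fixed by $\sigma$. As $\sigma$ preserves the orientation and interchanges the two curves through the point, it shifts the four branches there cyclically by one step. Hence $\iota=\sigma^2$ preserves both curves and reverses their directions.

Since $\rho>2$, the tree is not a path. Starting at the inverted edge, follow $\Gamma$ in one direction to the first branch vertex $v$. The distance $m$ from $v$ to $\sigma(v)$ is odd, and all vertices between them have degree two.

Consider a curve of degree two along the way. If $\iota$ reverses it and fixes one of its intersection points, then $\iota$ also fixes the other one. Since $\iota$ preserves the orientation of the surface, it then reverses the next curve as well. By induction, $\iota$ reverses the curve $v$ and fixes the intersection point through which we reached it.

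Suppose that $v$ has degree three. Then $\iota$ interchanges the other two intersection points on $v$, so the two subtrees hanging from $v$ are isomorphic as rooted trees. They are not single vertices, as otherwise $\Gamma$ would be an affine diagram $\widetilde D_n$. Hence $\Gamma$ contains $H_m$.

If $v$ has degree at least four, then $\Gamma$ contains $K_m$. Whenever $\Gamma$ contains $K_m$, the eigenvalue equations at the two ends of its path and Lemma~\ref{lem:path} give
\[
\rho-3\rho^{-1}\ge R_m>r^{-1}.
\]
Thus $r\rho>3$, that is, $r^2>2$. If $m\le3$, we get $\rho-3\rho^{-1}\ge R_3=(\rho-1)^{-1}$. This fails for $2<\rho\le2.18$. On the other hand, $s_1+s_1^{-1}<2.18$ by~\eqref{eq:numerics}.
\end{proof}

\section{The genus of a filling pair}\label{sec:genus}

The \emph{matching number} $\nu$ of a graph is its largest number of pairwise disjoint edges.

\begin{lem}\label{lem:genus}
Let $\Gamma$ be the intersection graph of a filling pair on $\Sigma_g$. If an induced subgraph $\Gamma'$ is a tree, then $g\ge\nu(\Gamma')$. If $\Gamma$ itself is a tree, then $g=\nu(\Gamma)$.
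\end{lem}

\begin{proof}
Orient the curves of $\Gamma'$. Their algebraic intersection matrix is skew-symmetric, with entries $\pm1$ at the edges of $\Gamma'$ and $0$ elsewhere. A forest has at most one perfect matching. So a principal Pfaffian is nonzero exactly when the corresponding subforest has a perfect matching. The matrix therefore has rank $2\nu(\Gamma')$, and this is at most $2g$.

If $\Gamma$ is a tree with $N$ vertices, then $\alpha\cup\beta$ is a connected four-valent graph with $N-1$ vertices. Its first Betti number is $N$, so the $N$ curves form a basis of its rational homology. They thus span $H_1(\Sigma_g;\mathbf Q)$, and the rank is exactly $2g$.
\end{proof}

Some maximal matching of a tree contains any given edge ending in a leaf. Removing such edges one by one, we find
\[
\nu(E_n)=\lfloor n/2\rfloor,\qquad \nu(S_{1,3,4})=\nu(S_{2,2,3})=4,\qquad \nu(Y_k)=2+\lfloor k/2\rfloor,
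\]
and, for odd $m$,
\[
\nu(H_m)=\frac{m+9}2,\qquad \nu(K_m)=\frac{m+3}2 .
\]

\begin{prop}\label{prop:lower1}
Consider a filling pair on $\Sigma_g$ with $g\ge3$ and $\rho>2$. Then one of the following holds:
\begin{enumerate}
\item $r^2>\vartheta$;
\item $g=4$ and $\Gamma=S_{1,3,4}$;
\item $g\ge5$ and $\Gamma$ is $E_{2g}$ or $E_{2g+1}$.
\end{enumerate}
Moreover, if $g=3$, then $r^2\ge y_3$.
\end{prop}

\begin{proof}
If $\Gamma$ is not a tree, then $r^2>\varphi>y_3>\vartheta$ by Proposition~\ref{prop:cycles}. So let $\Gamma$ be a tree. It is not a path, because $\rho>2$, and not a star, because $\nu(\Gamma)=g\ge3$.

If $\Gamma$ has a vertex of degree at least four, it therefore contains $Y_1$. Suppose next that all degrees are at most three and that there are at least two branch vertices. Two closest branch vertices, the path between them and their other neighbours form a diagram $\widetilde D_n$. Since $\rho>2$, a further edge is attached to it, necessarily at a leaf. In both cases, $\Gamma$ contains some $Y_k$, so $r^2\ge y_k>\vartheta$. If $g=3$, then $\nu(Y_k)\le3$ forces $k\le3$, and $y_k\ge y_3$.

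It remains to consider $\Gamma=S_{a,b,c}$. The condition $\rho>2$ excludes $S_{1,1,c}$, the trees $S_{1,2,c}$ with $c\le5$, $S_{1,3,3}$ and $S_{2,2,2}$. So $\Gamma$ is $E_n$ with $n\ge10$, or is $S_{1,3,4}$, or contains one of $S_{1,3,5}$, $S_{1,4,4}$ and $S_{2,2,3}$. All these trees have $\nu\ge4$, so they do not occur for $g=3$. Proposition~\ref{prop:trees} and Lemma~\ref{lem:genus} finish the proof.
\end{proof}

\begin{prop}\label{prop:lower2}
Consider a filling pair on $\Sigma_g$ with $g\ge3$ and $\rho>2$ that has an exchange. Then $r\ge s_{m(g)}$, where
\[
m(3)=1,\qquad m(g)=\max\{7,\,2g-9\}\quad\text{for } g\ge4.
\]
\end{prop}

\begin{proof}
Note that $m(g)\ge g-2$ for all $g\ge3$, and that $m(g)\ge g-1$ for $g\ge4$. If $\Gamma$ has a multiple edge, then $r\ge s_0$ by Proposition~\ref{prop:cycles}. We assume from now on that it has none.

Suppose that $\Gamma$ is a tree, and apply Proposition~\ref{prop:symtrees}. If $\Gamma$ contains $H_m$, then $m\le2g-9$ by Lemma~\ref{lem:genus}, so $r\ge s_m\ge s_{m(g)}$. If $\Gamma$ contains $K_m$ and $g\ge4$, then $r>\sqrt2>s_7\ge s_{m(g)}$. If $\Gamma$ contains $K_m$ and $g=3$, then $m\le3$, so $r>s_1$.

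Now let $C$ be a shortest cycle of $\Gamma$, of length $2\ell$, and let $v$ be a branch vertex on it. Being shortest, $C$ is an induced subgraph.

We claim that $\ell\le g$. This is clear for $\ell=2$, so let $\ell\ge3$. Choose a neighbour $w$ of $v$ outside $C$. It has no other neighbour on $C$, since that would create a cycle of length at most $\ell+2<2\ell$. Add $w$ to $C$ and delete one neighbour of $v$ on $C$. This gives an induced path with $2\ell$ vertices, and Lemma~\ref{lem:genus} proves the claim.

If $C$ has a second branch vertex, Proposition~\ref{prop:cycles} now gives
\[
r\ge s_{\ell-2}\ge s_{g-2}\ge s_{m(g)}.
\]

Finally, suppose that $v$ is the only branch vertex of $C$, and let $\sigma$ be an exchange. The only branch vertex of the cycle $\sigma(C)$ is $\sigma(v)\ne v$. Hence $\sigma(C)$ does not contain $v$. Any cycle through another vertex of $C$ equals $C$, so $C$ and $\sigma(C)$ are disjoint.

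Join $v$ to $\sigma(v)$ by a shortest path. Its length $d$ is odd, and it avoids all other vertices of the two cycles. Take the union of this path and the two cycles, and delete one neighbour of $v$ on $C$ and one neighbour of $\sigma(v)$ on $\sigma(C)$. What remains is an induced path with $d+1+2(2\ell-2)$ vertices. By Lemma~\ref{lem:genus},
\[
g\ge2\ell-2+\frac{d+1}2\ge2\ell-1.
\]
For $g\ge4$, Proposition~\ref{prop:cycles} gives $r\ge s_{2\ell-2}\ge s_{g-1}\ge s_{m(g)}$. For $g=3$, we must have $\ell=2$ and $d=1$. Then $\Gamma$ contains two $4$-cycles joined by an edge. This subgraph has average degree $9/4$, so $\rho\ge9/4>\sqrt5$ and $r>s_0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:twists} and~\ref{thm:main}}
On the torus, every dilatation is at least $(3+\sqrt5)/2$. This value is attained by $T_\alpha T_\beta^{-1}$ for two curves that meet once.

In genus two, the smallest dilatation of any pseudo-Anosov mapping class is the largest root of $t^4-t^3-t^2-t+1$, by a theorem of Cho and Ham~\cite{CH}. This root is $y_1$. It is attained by $T_\alpha T_\beta$ for a pair with intersection graph $Y_1$, which has genus two. Both theorems thus hold for $g\le2$.

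Let $g\ge3$. The trees $Y_3$, $S_{1,3,4}$ and $E_{2g}$ give filling pairs of genus $3$, $4$ and $g\ge5$, respectively. By Propositions~\ref{prop:reduction} and~\ref{prop:trees}, the products $T_\alpha T_\beta$ have the dilatations listed in Theorem~\ref{thm:twists}. These are smaller than $1+\sqrt2$, so pairs with $\rho\le2$ play no role in either theorem. For $g\ge4$, they are also smaller than $\vartheta$. Since $e_{2g}<e_{2g+1}$, Proposition~\ref{prop:lower1} shows that no pair with $\rho>2$ has a smaller value of $r^2$. This proves Theorem~\ref{thm:twists}.

By Proposition~\ref{prop:reduction}, $\lambda_g$ is the minimum of $\mu_g$ and of the numbers $r$ over all pairs with $\rho>2$ that have an exchange. We apply Proposition~\ref{prop:lower2} and~\eqref{eq:numerics} to such a pair. For $g=3$, we have $r\ge s_1=\mu_3$. For $4\le g\le8$, we have $r\ge s_7>1.31>\mu_g$. So $\lambda_g=\mu_g$ in these cases.

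For $g\ge9$, we have $r\ge s_{2g-9}$. Equality is attained by the pair with graph $H_{2g-9}$ from Proposition~\ref{prop:exchange}, which has genus $g$. Moreover,
\[
s_{2g-9}\le s_9<1.31<e_{18}\le\mu_g .
\]
Hence $\lambda_g=s_{2g-9}$, and~\eqref{eq:s} is the polynomial equation of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor}}
Suppose that $G(\alpha,\beta)$ contains an element of dilatation $\lambda\le\sqrt\varphi$. Then $g\ge3$ and $\rho>2$. By Proposition~\ref{prop:lower2}, the pair has no exchange, so $r^2\le\lambda$. Both $r(S_{1,3,4})^2$ and $e_{13}$ exceed $1.28$. By Proposition~\ref{prop:lower1}, $\Gamma$ is therefore $E_{10}$, $E_{11}$ or $E_{12}$.

As in the proof of Proposition~\ref{prop:reduction}, the derivative of our element is conjugate to a product of an even number $n$ of factors $P^aJ$. If $n\ge4$, then $\lambda\ge e_{10}^2>\sqrt\varphi$, which is excluded. If $n=2$, the trace is $\pm(ab\rho^2-2)$ for nonzero integers $a,b$. Its absolute value exceeds $6$ unless $ab=1$. Hence $\lambda=r^2$ is one of $e_{10},e_{11},e_{12}$, which are the three numbers in the statement. All three occur. Finally, $\sqrt\varphi$ is an accumulation point because $\lambda_g$ strictly decreases to it. \qed

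\section{Punctures and Veech groups}\label{sec:punctures}

Thurston's construction also applies to a surface with $n$ punctures, where each complementary disc may contain one puncture. Let $\mu_{g,n}$ and $\lambda_{g,n}$ be the corresponding minima. For $g\ge3$, our lower bounds use only the intersection graph, the genus and the orientation of the surface. So they remain valid, and we have $\mu_{g,n}\ge\mu_g$ and $\lambda_{g,n}\ge\lambda_g$.

\begin{remark}
If the intersection graph is a tree with $N$ vertices, the Euler characteristic shows that there are $N-2g+1$ complementary discs. For $H_m$ with $m$ odd, there is exactly one, and it is preserved by the exchange. Puncturing one disc in each minimising example gives $\mu_{g,1}=\mu_g$ and $\lambda_{g,1}=\lambda_g$ for $g\ge3$. The tree $E_{2g}$ has one disc and $E_{2g+1}$ has two. By Proposition~\ref{prop:lower1}, it follows that $\mu_{g,2}=e_{2g+1}$ for $g\ge5$.
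\end{remark}

The group $G(\alpha,\beta)$ need not contain all affine maps of its flat surface, and our proof says nothing about the remaining ones. Corollary~\ref{cor} shows that adding symmetries does not break Leininger's bound. We do not know whether other affine maps can.

\begin{que}
Suppose that the Veech group of a closed flat surface contains a parabolic element. Is the dilatation of every affine pseudo-Anosov map of this surface at least Lehmer's number?
\end{que}

\end{document}
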